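\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\amb}{\mathbin{\|}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dv}{{\Uparrow}}
\newcommand{\bx}[1]{\langle #1\rangle}
\newcommand{\tob}{\to_{\beta}}
\newcommand{\tobs}{\to_{\beta}^{*}}
\newcommand{\lamd}{\lambda\_\,.\,}
\newcommand{\rel}{\mathrel{\mathcal R}}
\newcommand{\hrel}{\mathrel{\widehat{\mathcal R}}}
\newcommand{\hkl}{\mathrel{\widehat{\asymp}}}
\newcommand{\Run}{\mathit{Run}}
\newcommand{\Chk}{\mathit{Chk}}
\newcommand{\Test}{\mathit{Test}}
\newcommand{\textamb}{\textsf{amb}}

\title{Refuting Soundness of Applicative Bisimilarity\\
for Amb without Sequencing}
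\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Applicative bisimilarity compares two functions by giving them the same closed
  arguments. Lassen and Moran asked whether it is sound in the presence of
  McCarthy's ambiguous choice \textamb{}, and Levy gave a counterexample for a
  language with pattern matching. His terms evaluate an unknown argument and
  then resume, which is impossible in the pure call-by-name $\lambda$-calculus
  with \textamb{}. We settle the question for this calculus. We construct two
  functions that are bisimilar, and contextually equivalent on every closed
  argument, but whose fixed points differ in their divergence. Hence applicative
  bisimilarity is neither sound nor a congruence, refinement similarity is not a
  precongruence, and the context lemma fails. Moreover, every extensional
  congruence that respects evaluation identifies \textamb{} with erratic choice.
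  The proof replaces sequencing with a countable family of tests, which we
  analyze by applying values to a fresh variable.
\end{abstract}

\section{Introduction}
\label{s:intro}

Two programs are contextually equivalent when no enclosing program can tell them
apart. A direct proof of such a fact has to deal with all enclosing programs, so
one of the first things to ask about a language is whether fewer experiments
suffice. For purely functional languages the expected answer is that it is
enough to apply functions to closed arguments. This answer comes either as a
\emph{context lemma}~\cite{Milner,MasonTalcott} or as the soundness of
\emph{applicative bisimilarity}~\cite{AbramskyOng,Howe}. It remains correct with
erratic choice, even when the choice is countable and divergence is
observed~\cite{LassenPitcher}.

McCarthy's \emph{ambiguous choice} $M\amb N$~\cite{McCarthy}, or \textamb{}, runs
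$M$ and $N$ under a fair scheduler and returns a result of either. It can diverge
only if both operands can, whereas the erratic choice $M\oplus N$ can diverge as
soon as one of them can. The usual congruence proofs break down for \textamb{},
and the validity of applicative reasoning was raised as an open problem by Lassen
and Moran~\cite{LassenPhD,MoranPhD,LassenMoran}. There are three closely related
questions: whether applicative bisimilarity is a congruence, whether refinement
similarity is a precongruence, and whether the context lemma holds.

Levy~\cite{Levy} answered all three negatively with a single example, written in
a typed language with pattern matching. The example depends on
\emph{sequencing}: a function evaluates its argument and then continues with code
of its own. The basic calculus of ambiguous choice, studied
in~\cite{CHS,LassenNF}, is the untyped call-by-name $\lambda$-calculus extended
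with \textamb{} alone. There, a function can run its argument only by handing
control over to it, and the argument need never give control back
(Example~\ref{ex:noseq}). Encoding data as functions does not remove the
obstacle, because bisimilarity quantifies over all closed arguments, most of
which encode nothing. To our knowledge, the three questions have remained open
for this calculus.

We show that the answers are negative here too. We construct closed abstractions
$F$ and $F'$ such that $F\,N$ and $F'\,N$ are bisimilar and contextually
equivalent for every closed term~$N$, while
\[
  Y\,F\,I \text{ behaves as } I
  \qquad\text{and}\qquad
  Y\,F'\,I \text{ behaves as } I\oplus\Omega .
\]
Here $Y$ is Curry's fixed-point combinator, $I$ is the identity, and $\Omega$
loops. The separating context is thus a pure $\lambda$-term. Since the two
outcomes are exactly $I$ and $I\oplus\Omega$, the failure spreads to all terms:
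a congruence that respects evaluation, and that equates abstractions whenever
they agree on all closed arguments, must equate $M\amb N$ with $M\oplus N$ for
all closed $M$ and $N$.

The way in which the two fixed points come to differ is Levy's. Our contribution
is to make the functions agree on arbitrary untyped arguments. To this end we
give a countable family of tests with the following property: if a value passes
them all and diverges when applied to $I$, then it does give control back to its
caller, together with a divergent term. Our functions run these tests themselves,
and the divergence of a failed test makes up for the control that they have lost.

Section~\ref{s:related} reviews what is known about reasoning principles for
\textamb{}. Section~\ref{s:calculus} defines the calculus and a small sound
congruence. The tests are developed in Section~\ref{s:tests}, and the
counterexample and its consequences in Section~\ref{s:counter}.
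Section~\ref{s:conclusion} closes with a remaining question.

\section{Related Work}
\label{s:related}

Howe's method~\cite{Howe} is the standard way to prove that an applicative
bisimilarity is a congruence. Lassen and Pitcher~\cite{LassenPitcher} carry it
out for countable erratic choice. The theses of Lassen~\cite{LassenPhD} and
Moran~\cite{MoranPhD}, and their joint paper~\cite{LassenMoran}, develop the
operational theory of \textamb{}. They establish laws of contextual equivalence
by more restrictive methods, and leave the soundness of applicative bisimulation
open. We follow them in describing the results of a term inductively and its
divergence coinductively.

In~\cite{Levy}, Levy compares a function that opens its argument before returning
a result with one that may also open it afterwards. The second possibility adds
nothing for any fixed argument, but in a recursive definition it lets a result
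open itself forever. We recall this mechanism in Section~\ref{ss:functions}. Levy
also proves that the three properties do hold when \textamb{} is restricted to
ground types. Neither result covers the pure calculus, which has no pattern
matching and in which all the results of \textamb{} are functions.

For the pure calculus, Lassen~\cite{LassenNF} proves congruence of a normal-form
bisimilarity. As in Sangiorgi's work~\cite{Sangiorgi}, it probes functions with
fresh variables in place of closed arguments. We use fresh variables in the same
way in Section~\ref{s:tests}, but to analyze an unknown argument. The tests that
we build on this analysis are instances of B\"ohm's technique for bringing a
subterm to head position~\cite[Chapter~10]{Barendregt}.

Other positive results change the observation. Carayol, Hirschkoff, and
Sangiorgi~\cite{CHS} obtain proof methods from an encoding into the
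$\pi$-calculus, for a semantics that counts a computation as divergent only once
it can no longer converge. Sabel and Schmidt-Schau\ss~\cite{SabelSS} prove a
context lemma for a call-by-need calculus with a similar observation. We keep the
original notion, in which every fair infinite computation is a divergence. On the
denotational side, Lassen, Levy, and Panangaden~\cite{LLP} show that a
least-fixed-point semantics of \textamb{} cannot be sensitive to divergence.
Corollary~\ref{c:collapse} has a conclusion of the same kind, but it assumes
extensionality and involves no order.

The state of the question is therefore the following.
\begin{itemize}
\item[--] Applicative reasoning is sound for erratic choice and for ground
  \textamb{}.
\item[--] It is unsound for general \textamb{} combined with sequencing.
\item[--] For \textamb{} alone, the known sound methods either use tests finer
  than closed arguments or observe fewer divergences.
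\end{itemize}
We prove that closed arguments are insufficient in the last case as well. The
proof does not rely on any of the results above.

\section{Call-by-name $\lambda$-calculus with amb}
\label{s:calculus}

\subsection{Syntax, semantics, and applicative bisimulations}

Terms are generated by the grammar
\[
  L,M,N,P,Q \;::=\; x \;\mid\; \lambda x.M \;\mid\; M\,N \;\mid\; M\amb N
\]
and are taken up to renaming of bound variables. Application binds more tightly
than~$\amb$. A \emph{value}, written $V$ or $W$, is a closed abstraction. We
write $M[N/x]$ for substitution, $M\,\vec N$ for $M\,N_1\cdots N_n$ with
$n\geq0$, and $\lamd M$ for an abstraction whose variable is unused. We let
\[
  I=\lambda x.x,\qquad
  \Omega=(\lambda x.x\,x)(\lambda x.x\,x),\qquad
  M\oplus N=\bigl((\lamd M)\amb(\lamd N)\bigr)\,I,
\]
and $M\,\Omega^i$ stands for $M$ applied to $i$ copies of $\Omega$.

The possible results of a term are given by the following reduction, which is
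defined on open terms as well:
\[
  (\lambda x.P)\,L\,\vec N\to P[L/x]\,\vec N,
  \qquad\qquad
  (M_1\amb M_2)\,\vec N\to M_j\,\vec N\quad(j=1,2).
\]
We write $\tob$ for a step of the first kind. A term that has such a step has no
other step. Both $\to$ and $\tob$ are preserved by substitution and by appending
arguments. For closed $M$, we let $\val(M)=\{V\mid M\to^*V\}$.

Reduction ignores fairness, so an infinite reduction is not necessarily a
divergence. Divergence is defined separately.

\begin{defi}
  \label{d:div}
  A set $D$ of closed terms is a \emph{divergence witness} if each of its
  elements has one of the following forms:
  \begin{itemize}
  \item[(D1)] $M\,N$ with $M\in D$;
  \item[(D2)] $M\,N$ with $P[N/x]\in D$ for some $\lambda x.P\in\val(M)$;
  \item[(D3)] $M\amb N$ with $M\in D$ and $N\in D$.
  \end{itemize}
  A closed term $M$ \emph{diverges}, written $M\dv$, if it belongs to some
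  divergence witness.
\end{defi}

The divergent terms form the greatest fixed point of these clauses, so the
clauses hold for $\dv$ in both directions. Note that ``diverges'' means ``may
diverge'': a divergent term can have values. No value diverges, and $\{\Omega\}$
is a witness by~(D2).

Closed terms $M$ and $N$ are \emph{Kleene equivalent}, written $M\asymp N$, if
$\val(M)=\val(N)$ and $M\dv\Leftrightarrow N\dv$. The values are required to be
syntactically the same.

\begin{lem}
  \label{l:basic}
  The following hold for closed terms.
  \begin{enumerate}
  \item Every reduction from $M\,\vec N$ to a value begins with
    $M\,\vec N\to^m V\,\vec N$, where $M\to^m V$. Hence $\val(M\,\vec N)$ is the
    union of the sets $\val(V\,\vec N)$ for $V\in\val(M)$.
  \item $M\,\vec N$ diverges iff $M$ diverges or $V\,\vec N$ diverges for some
    $V\in\val(M)$.
  \item If $M\tobs N$, then $M\asymp N$.
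  \item Both $M\amb N$ and $M\oplus N$ have the values $\val(M)\cup\val(N)$. The
    former diverges iff both operands do, and the latter iff at least one does.
  \end{enumerate}
\end{lem}

\begin{proof}
  As long as $M$ is not an abstraction, the steps of $M\,\vec N$ are exactly
  those of $M$. This gives~(1). By (D1) and (D2), $(\lambda x.P)\,N$ diverges iff
  $P[N/x]$ does, so these two terms are Kleene equivalent. For one argument, (2)
  is then a restatement of (D1) and (D2). The general case follows by induction
  on the number of arguments, using~(1). By (1) and~(2), $\asymp$ is preserved by
  appending arguments, which gives~(3). Item~(4) is immediate for $\amb$, and
  follows from (1)--(3) for~$\oplus$.
\end{proof}

In particular, $V\amb M$ never diverges and yet has all the values of $M$. This
is the only way in which we shall use \textamb{}.

A \emph{congruence} is an equivalence on terms that is preserved by the three
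term constructors. Two terms $M$ and $N$ are \emph{contextually equivalent} if,
for every context $C$ that closes both, $C[M]$ has a value iff $C[N]$ does, and
$C[M]$ diverges iff $C[N]$ does.

\begin{defi}
  A relation $\rel$ on closed terms is an \emph{applicative simulation} if,
  whenever $M\rel N$:
  \begin{itemize}
  \item for each $\lambda x.P\in\val(M)$ there is $\lambda x.Q\in\val(N)$ such
    that $P[L/x]\rel Q[L/x]$ for all closed $L$;
  \item $M\dv$ implies $N\dv$.
  \end{itemize}
  \emph{Refinement similarity} $\lesssim$ is the largest applicative simulation.
  \emph{Applicative bisimilarity} $\sim$, also called convex bisimilarity, is the
  largest symmetric one.
\end{defi}

\subsection{A sound congruence}

We need to replace Kleene equivalent terms under an abstraction. To justify this,
we use simulations that pass \emph{related} arguments to the two sides, in the
manner of logical bisimulations~\cite{SKS}.

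Given a relation $\rel$ on closed terms, let $\hrel$ be the least relation on
terms that contains $\rel$, relates each variable to itself, and is preserved by
the term constructors. It is reflexive, and related terms have the same free
variables. It is also \emph{substitutive}: if $P\hrel Q$ and $L\hrel L'$, then
$P[L/x]\hrel Q[L'/x]$. This follows by induction on $P\hrel Q$, since
substitution does not affect the closed pairs of $\rel$.

\begin{lem}
  \label{l:related}
  Suppose that every pair $M\rel N$ satisfies the following conditions:
  \begin{itemize}
  \item[(a)] for each $\lambda x.P\in\val(M)$ there is $\lambda x.Q\in\val(N)$
    such that $P[L/x]\hrel Q[L'/x]$ for all closed $L\hrel L'$;
  \item[(b)] $M\dv$ implies $N\dv$.
  \end{itemize}
  Then every closed pair $M\hrel N$ satisfies them too.
\end{lem}

\begin{proof}
  A closed pair $M\hrel N$ either belongs to $\rel$, or consists of two terms
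  with the same outermost constructor and related immediate subterms.

  We prove (a) for all pairs at once, by induction on the length of
  $M\to^*\lambda x.P$. Pairs in $\rel$ are covered by the hypothesis, and
  abstractions by substitutivity. If $M=M_1\amb M_2$, the first step selects some
  $M_j$. We make the same selection in $N$ and use the induction hypothesis.
  Finally, let $M=M_1\,M_2$ and $N=N_1\,N_2$. By Lemma~\ref{l:basic}(1) there are
  strictly shorter reductions $M_1\to^*\lambda y.P_1$ and
  $P_1[M_2/y]\to^*\lambda x.P$. The induction hypothesis for the first gives
  $N_1\to^*\lambda y.Q_1$ with $P_1[M_2/y]\hrel Q_1[N_2/y]$. The induction
  hypothesis for the second then gives the required value of $Q_1[N_2/y]$, which
  is a value of $N$.

  For (b), let $D$ be the set of all $N$ such that $M\hrel N$ for some divergent
  $M$. By reflexivity, $D$ contains every divergent term. We check that $D$ is a
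  divergence witness. If $M\rel N$, then $N$ diverges, so it satisfies one of
  (D1)--(D3) with respect to $\dv$, hence with respect to~$D$. Otherwise $N$
  satisfies the same clause as $M$. This is immediate for (D1) and (D3), and
  follows from~(a) for~(D2).
\end{proof}

Let $\equiv$ be the transitive closure of $\hkl$. It is the least congruence that
contains $\asymp$.

\begin{cor}
  \label{c:sound}
  The relation $\equiv$ is included in contextual equivalence, and its
  restriction to closed terms is a symmetric applicative simulation.
\end{cor}

\begin{proof}
  Kleene equivalence satisfies the hypothesis of Lemma~\ref{l:related}, with
  $Q=P$. So $\hkl$ is a symmetric applicative simulation on closed terms.
  Applicative simulations are closed under composition and union, so the same
  holds for $\equiv$. Thus closed terms related by $\equiv$ agree on having a
  value and on diverging. Since $\equiv$ is a congruence, it is included in
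  contextual equivalence.
\end{proof}

\section{Testing Unknown Values}
\label{s:tests}

We call $\bx P=\lambda k.k\,P$, with $k$ not free in $P$, the \emph{box} with
content $P$. A box can be run, since $\bx P\,I\tobs P$. It can also be opened by
a continuation $K$, since $\bx P\,K\tob K\,P$. So if running a box diverges, then
opening it hands a divergent term to the continuation. In this section we design
tests that guarantee this property for an arbitrary value. They have to accept
boxes whose content diverges.

\subsection{Calls to a fresh variable}

Fix a variable $k$, and let $M$ have no free variable other than $k$. A
\emph{call} of $M$ is a term of the form $k\,N_1\cdots N_n$, with $n\geq0$, to
which $M$ reduces in zero or more steps. The next two lemmas say that a term
substituted for $k$ can influence $M$ only through its calls.

\begin{lem}
  \label{l:factor}
  Let $K$ be closed and $V\in\val(M[K/k])$. Then either $M\to^*\lambda x.Q$ with
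  $V=(\lambda x.Q)[K/k]$, or $V\in\val(C[K/k])$ for some call $C$ of $M$.
\end{lem}

\begin{proof}
  By induction on the length of $M[K/k]\to^*V$. If $M$ is an abstraction or has
  the form $k\,\vec N$, we are done. Otherwise the first step of $M[K/k]$ is an
  instance of a step $M\to M'$, and we apply the induction hypothesis to $M'$.
\end{proof}

\begin{exa}
  \label{ex:noseq}
  Let $\xi=\lambda w.\lamd w\,w$ and $\Xi=\lamd\xi\,\xi$, so that
  $\Xi\,\vec N\tobs\Xi$ for all $\vec N$. Let $S$ be a closed term that needs its
  argument, in the sense that $S\,\Omega$ has no value. Then $S\,k$ does not
  reduce to an abstraction, and Lemma~\ref{l:factor} gives
  $\val(S\,\Xi)\subseteq\{\Xi\}$. In particular, no term waits for its argument
  to converge and then returns $I$. Sequencing is therefore undefinable, as it is
  without \textamb{}~\cite{AbramskyOng}.
\end{exa}

\begin{lem}
  \label{l:blame}
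  Let $K$ be closed and suppose that $M[K/k]$ diverges. Then either $C[K/k]$
  diverges for some call $C$ of $M$, or $M[L/k]$ diverges for every closed $L$.
\end{lem}

\begin{proof}
  Say that a term with no free variable other than $k$ is \emph{quiet} if it has
  no call $C$ such that $C[K/k]$ diverges. Reducts of quiet terms are quiet. Fix
  a closed $L$. It suffices to show that
  \[
    D=\{\,M[L/k]\mid M\text{ is quiet and }M[K/k]\dv\,\}
  \]
  is a divergence witness. Let $M$ be quiet with $M[K/k]\dv$. It is not an
  abstraction, and it is not $k$, which is a call of itself. If $M=M_1\amb M_2$,
  then both operands are quiet and diverge under $[K/k]$, so (D3) holds.

  Let $M=P\,N$. If $C$ is a call of $P$, then $C\,N$ is a call of $M$. By (D1) it
  follows that $P$ is quiet. If $P[K/k]$ diverges, then $P[L/k]\in D$ and (D1)
  holds. Otherwise there is $V\in\val(P[K/k])$ such that $V\,(N[K/k])$ diverges.
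  This $V$ is not a value of $C[K/k]$ for any call $C$ of $P$, for then
  $(C\,N)[K/k]$ would diverge by Lemma~\ref{l:basic}(2). So by
  Lemma~\ref{l:factor} we have $P\to^*\lambda x.Q$ with $V=(\lambda x.Q)[K/k]$.
  The term $Q[N/x]$ is a reduct of $M$, hence quiet, and it diverges under
  $[K/k]$. Thus $Q[N/x][L/k]\in D$. Since $(\lambda x.Q)[L/k]$ is a value of
  $P[L/k]$, clause (D2) holds.
\end{proof}

\subsection{A family of tests}

The tests use combinators $E_i$, which discard $i$ arguments, and $O_i$, which
supply $i$ copies of~$\Omega$:
\[
  E_0=I,\qquad E_{i+1}=\lambda w.\lamd E_i\,w,
  \qquad\qquad
  O_0=I,\qquad O_{i+1}=\lambda f.O_i\,(f\,\Omega).
\]
By induction on $i$, we have $O_i\,M\tobs M\,\Omega^i$ and
$E_i\,M\,N_1\cdots N_i\tobs M$. With fewer than $i$ arguments $N_j$, the latter
term reduces by $\tobs$ to an abstraction. For terms $e$ and $o$, define
\[
  T(e)=\lambda p.\,e\,(\lambda u.u\,p),
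  \qquad
  U(e,o)=\lambda p.\,o\,\bigl((I\amb p)\,(e\,(\lamd I))\bigr)\,\Omega,
\]
and let $T_i=T(E_i)$, $U_i=U(E_i,O_i)$, and $S_i=E_i\,(\lamd I)$. We use only the
following consequences of these definitions:
\begin{align}
  T_i\,N_1\cdots N_n &\tobs \text{an abstraction}\qquad(0\leq n\leq i+1),
  \label{e:partial}\\
  T_i\,N_1\cdots N_{i+2} &\tobs N_{i+2}\,N_1, \label{e:full}\\
  T_i\,P\,\Omega^i\,U_i &\tobs U_i\,P\tobs (I\amb P)\,S_i\,\Omega^{i+1},
  \label{e:unary}\\
  I\,S_i\,\Omega^{i+1} &\tobs I. \label{e:ok}
\end{align}

\begin{defi}
  The \emph{$i$-th test} of a closed term $M$ is $M\,T_i\,\Omega^i\,U_i$. A value
  \emph{passes} if none of its tests diverges.
\end{defi}

\begin{lem}
  \label{l:boxes}
  If $P$ is closed and $\val(P)\subseteq\{I\}$, then $\bx P$ passes, whether or
  not $P$ diverges.
\end{lem}

\begin{proof}
  By~\eqref{e:unary}, the $i$-th test of $\bx P$ is Kleene equivalent to
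  $(I\amb P)\,S_i\,\Omega^{i+1}$. The term $I\amb P$ does not diverge, and its
  only value is $I$. We conclude by~\eqref{e:ok} and Lemma~\ref{l:basic}(2).
\end{proof}

\begin{exa}
  The values $\lambda k.\Omega$, $\lambda k.k\,\Omega\,\Xi$, and
  $\lambda k.k\,(k\,\Omega)$ all diverge when applied to $I$, and each differs
  from a box in its own way. The first never calls its continuation. The second
  calls it with an extra argument, which can destroy the continuation's result.
  The third passes a term whose divergence depends on the continuation. The first
  fails test~$0$, and the other two fail test~$1$.
\end{exa}

The next lemma shows that these are the only obstacles, however the calls are
spread over the branches of \textamb{}.

\begin{lem}
  \label{l:extract}
  If $V$ passes and $V\,I$ diverges, then $V\,k\to^*k\,Z$ for some term $Z$ such
  that $Z[L/k]$ diverges for every closed $L$.
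\end{lem}

\begin{proof}
  We first observe that, for closed terms,
  \begin{equation}
    \label{e:lift}
    \text{if } M\to^*T_i\,N_1\cdots N_n,\quad n\leq i+1,\quad\text{and}\quad
    (T_i\,N_1\cdots N_n\,\vec L)\dv,\quad\text{then}\quad (M\,\vec L)\dv.
  \end{equation}
  Indeed, $T_i\,N_1\cdots N_n\tobs W$ for a value $W$ by~\eqref{e:partial}. Then
  $W\in\val(M)$, and $W\,\vec L$ diverges by Lemma~\ref{l:basic}(3), so
  Lemma~\ref{l:basic}(2) applies.

  Test~$0$ of $V$ does not diverge, so $V\,T_0$ does not either. By
  Lemma~\ref{l:blame}, applied to $V\,k$ with $K=I$, there is a call
  $k\,N_1\cdots N_n$ of $V\,k$ that diverges under $[I/k]$. As $I$ does not
  diverge, $n\geq1$.

  Suppose that $n\geq2$. Take $i=n-1\geq1$, and write a prime for the
  substitution $[T_i/k]$. Then $V\,T_i\to^*T_i\,N_1'\cdots N_n'$, and
  by~\eqref{e:full}
  \[
    T_i\,N_1'\cdots N_n'\,\Omega^i\,U_i\tobs\Omega\,N_1'\,\Omega^{i-1}\,U_i,
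  \]
  which diverges. By~\eqref{e:lift} the $i$-th test of $V$ diverges, a
  contradiction. So the call has the form $k\,Z$, and $Z[I/k]$ diverges.

  Suppose now that $Z$ has a call $k\,Q_1\cdots Q_m$, with $m\geq0$. Take $i=m$,
  and again write a prime for $[T_i/k]$. Then
  $I\amb Z'\to^*T_i\,Q_1'\cdots Q_m'$. The term
  $T_i\,Q_1'\cdots Q_m'\,S_i\,\Omega^{i+1}$ diverges by~\eqref{e:full}, because
  its argument number $i+2$ is $\Omega$. By~\eqref{e:lift},
  $(I\amb Z')\,S_i\,\Omega^{i+1}$ diverges, and by~\eqref{e:unary} so does
  $T_i\,Z'\,\Omega^i\,U_i$. Since $V\,T_i\to^*T_i\,Z'$, one more use
  of~\eqref{e:lift} shows that the $i$-th test of $V$ diverges, a contradiction.

  Thus $Z$ has no call, and Lemma~\ref{l:blame} applied to $Z$ gives the result.
\end{proof}

A single term can perform all the tests, because \textamb{} can choose an index
without risking divergence. With $g$, $e$, and $o$ not free in $M$, let
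\begin{align*}
  G(M) &= \lambda g.\lambda e.\lambda o.\;
  \bigl(\lamd o\,(M\,T(e))\,U(e,o)\bigr)\amb
  \bigl(g\,g\,(\lambda w.\lamd e\,w)\,(\lambda f.o\,(f\,\Omega))\bigr),\\
  \Test(M) &= G(M)\,G(M)\,I\,I\,I.
\end{align*}

\begin{lem}
  \label{l:test}
  Let $M$ be closed. Then $\Test(M)$ diverges iff some test of $M$ diverges.
  Moreover, every reduction from $\Test(M)$ to a value reaches some test of $M$
  after at least one step.
\end{lem}

\begin{proof}
  Let $H_i=G(M)\,G(M)\,E_i\,O_i$ and $W_i=\lamd O_i\,(M\,T_i)\,U_i$. Three
  $\beta$-steps take $H_i$ to $W_i\amb H_{i+1}$. Hence $H_0$ does not diverge,
  and its values are exactly the $W_i$. Now $\Test(M)=H_0\,I$, and $W_i\,I$
  reduces by one or more $\beta$-steps to the $i$-th test of $M$. Both claims
  follow from Lemma~\ref{l:basic}.
\end{proof}

\section{The Counterexample}
\label{s:counter}

\subsection{The two functions}
\label{ss:functions}

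We begin with Levy's idea~\cite{Levy}, expressed with boxes. Assume for a moment
that every value of $x$ is a box whose content has no value other than $I$, and
consider
\[
  \bx I\amb x\,(\lambda z.\bx{I\oplus z}).
\]
Adding the branch $\bx{I\oplus(\bx I\amb x)\,I}$ changes nothing. If the content
of this new box does not diverge, the box behaves as $\bx I$. If it does diverge,
then $x$ evaluates to a box with divergent content, and the original term opens
that box and returns one that behaves as the new branch. The situation is
different when $x$ is recursively bound to the term itself. Without the new
branch, every box is built from $\bx I$ in finitely many steps. The new box, on
the other hand, can select and run itself forever.

Two things go wrong for an arbitrary $x$. First, running $x$ may diverge although
opening it yields nothing useful. We cover this case with a further box, which
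performs the tests of Section~\ref{s:tests}. Second, the contents of the various
boxes may have unrelated values. We therefore pad every content with a term $A$
that never diverges and already has all of these values. The continuation used to
open $x$ has to mention $A$, and $A$ has to collect the values obtained through
that continuation, so $A$ is defined recursively.

\begin{figure}[ht]
  \[
  \boxed{\quad
  \begin{aligned}
    x^\circ &= \bx I\amb x\\
    \Run &= x^\circ\,I\\
    \Chk &= \Test(x^\circ)\\
    \Delta &= \lambda w.\;I\amb\bigl((\Run\oplus\Chk)\oplus
              x\,(\lambda z.\bx{w\,w\oplus z})\,I\bigr)\\
    A &= \Delta\,\Delta\\
    K &= \lambda z.\bx{A\oplus z}\\[1mm]
    B &= \bx A\amb\bigl(\bx{A\oplus\Chk}\amb x\,K\bigr)
      & F &= \lambda x.B\\
    B' &= \bx{A\oplus\Run}\amb B
      & F' &= \lambda x.B'
  \end{aligned}\quad}
  \]
  \caption{The functions $F$ and $F'$}
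  \label{f:terms}
\end{figure}

The definitions are in Figure~\ref{f:terms}. The terms $F$ and $F'$ are closed,
and the others have $x$ as their only free variable. Note that
\begin{equation}
  \label{e:A}
  A\tob I\amb\bigl((\Run\oplus\Chk)\oplus x\,K\,I\bigr).
\end{equation}
In each of the proofs below, a closed term $N$ is substituted for $x$. We then
write $N^\circ$ for $\bx I\amb N$, and we keep the names $\Run$, $\Chk$, $A$,
$K$, $B$, and $B'$ for the resulting closed instances.

\subsection{Behavior on closed arguments}

\begin{lem}
  \label{l:pointwise}
  $B[N/x]\equiv B'[N/x]$ for every closed $N$.
\end{lem}

\begin{proof}
  By~\eqref{e:A}, the term $A$ does not diverge, and $\val(A)$ contains the
  values of $\Run$, $\Chk$, and $N\,K\,I$. In particular $A$, $A\oplus\Run$, and
  $A\oplus\Chk$ have the same values. We claim that there is a closed $P$ with
  \[
    \bx P\in\val(B)\qquad\text{and}\qquad P\asymp A\oplus\Run.
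  \]
  If $\Run$ does not diverge, take $P=A$. If $\Run$ and $\Chk$ both diverge, take
  $P=A\oplus\Chk$.

  In the remaining case $\Run$ diverges and $\Chk$ does not. As $N^\circ$ does
  not diverge, it has a value $V$ such that $V\,I$ diverges. This value is not
  $\bx I$, so $V\in\val(N)$. By Lemma~\ref{l:test} no test of $N^\circ$ diverges,
  so $V$ passes by Lemma~\ref{l:basic}(2). Let $Z$ be given by
  Lemma~\ref{l:extract}, and let $Q=Z[K/k]$. Then $Q$ diverges, and
  \[
    B\to^*N\,K\to^*V\,K\to^*K\,Q\to\bx{A\oplus Q}.
  \]
  It follows that $N\,K\,I\to^*\bx{A\oplus Q}\,I\to^*Q$, and therefore
  $\val(Q)\subseteq\val(N\,K\,I)\subseteq\val(A)$. So $P=A\oplus Q$ diverges and
  has the same values as $A$, which proves the claim.

  We now have
  \[
    B'=\bx{A\oplus\Run}\amb B\;\equiv\;\bx P\amb B\;\asymp\;B.
  \]
  The last step holds because $\bx P$ is already a value of $B$ and neither side
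  diverges.
\end{proof}

\subsection{Behavior of the fixed points}

Let $Y=\lambda f.(\lambda w.f\,(w\,w))\,(\lambda w.f\,(w\,w))$, and let $X$ and
$X'$ be the one-step reducts of $Y\,F$ and $Y\,F'$. Then
\begin{equation}
  \label{e:X}
  X\tob F\,X\tob B[X/x],\qquad X'\tob F'\,X'\tob B'[X'/x].
\end{equation}
In this subsection $N$ is $X$ or $X'$. In either case, let $\mathcal P$ be the
least set of terms that contains $I$, $A$, $\Chk$, and $\Run$, and is closed
under $P\mapsto A\oplus P$. Let $\mathcal P_0\subseteq\mathcal P$ be defined in
the same way without~$\Run$.

\begin{lem}
  \label{l:shape}
  Every value of $N$ or $N^\circ$ is a box $\bx P$ with $P\in\mathcal P$. If
  $N=X$, then $P\in\mathcal P_0$.
\end{lem}

\begin{proof}
  The additional value of $N^\circ$ is $\bx I$, so it is enough to consider $N$.
  We use induction on the length of a reduction from $N$ to a value.
  By~\eqref{e:X}, the reduction ends in $\bx A$, in $\bx{A\oplus\Chk}$, or (only
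  if $N=X'$) in $\bx{A\oplus\Run}$, unless it reaches $N\,K$. In that case it
  continues to $W\,K$, where $N$ reduces to $W$ in fewer steps. By the induction
  hypothesis $W=\bx P$ with $P$ in the required set, and
  $\bx P\,K\tobs\bx{A\oplus P}$.
\end{proof}

\begin{lem}
  \label{l:values}
  $\val(P)\subseteq\{I\}$ for every $P\in\mathcal P$.
\end{lem}

\begin{proof}
  We show by induction on $n$ that $P\in\mathcal P$ and $P\to^nV$ imply $V=I$.
  This is trivial for $P=I$. In the next three cases the reduction reaches an
  element of $\mathcal P$ after at least one step, and the induction hypothesis
  applies. We use Lemmas~\ref{l:basic}(1) and~\ref{l:shape} throughout, and $Q$
  denotes some element of $\mathcal P$.
  \begin{itemize}
  \item From $A\oplus Q$, it reaches $A$ or $Q$.
  \item From $\Run=N^\circ\,I$, it reaches some $\bx Q\,I$ and then $Q$.
  \item From $A$, by~\eqref{e:A}, it reaches $I$, $\Run$, $\Chk$, or $N\,K\,I$.
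    From the last term it reaches some $\bx Q\,K\,I$ and then $A\oplus Q$.
  \end{itemize}
  Finally, let $P=\Chk$. By Lemma~\ref{l:test} the reduction reaches
  $N^\circ\,T_i\,\Omega^i\,U_i$ for some $i$. It continues to some
  $\bx Q\,T_i\,\Omega^i\,U_i$, then by~\eqref{e:unary} to
  $(I\amb Q)\,S_i\,\Omega^{i+1}$, and then to $W\,S_i\,\Omega^{i+1}$ for a
  value~$W$. Either $W=I$, or $Q$ reduces to $W$ in fewer than $n$ steps and
  $W=I$ by the induction hypothesis. Hence $V=I$ by~\eqref{e:ok}.
\end{proof}

\begin{lem}
  \label{l:fix}
  $X\,I\asymp I$ and $X'\,I\asymp I\oplus\Omega$.
\end{lem}

\begin{proof}
  For both choices of $N$ we have $\val(N\,I)\subseteq\{I\}$ by
  Lemmas~\ref{l:shape} and~\ref{l:values}, and
  $N\,I\to^*\bx A\,I\to^*A\to^*I$. It remains to decide divergence.

  Let $N=X$. By Lemmas~\ref{l:shape}, \ref{l:values}, and~\ref{l:boxes}, every
  value of $X^\circ$ passes. As $X^\circ$ does not diverge, none of its tests
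  does, and so $\Chk$ does not diverge by Lemma~\ref{l:test}. Neither do $I$ and
  $A$. By Lemma~\ref{l:basic}(4) and induction on $\mathcal P_0$, no element of
  $\mathcal P_0$ diverges. Now $X$ does not diverge, by~\eqref{e:X}, and each of
  its values is a box $\bx P$ with $\bx P\,I\asymp P\in\mathcal P_0$. Hence
  $X\,I$ does not diverge.

  Let $N=X'$, so that $\bx{A\oplus\Run}$ is a value of both $N$ and $N^\circ$.
  Consider the terms
  \[
    \Run=N^\circ\,I,\qquad
    I\,(A\oplus\Run),\qquad
    A\oplus\Run=\bigl((\lamd A)\amb(\lamd\Run)\bigr)\,I.
  \]
  Clause (D2) leads from the first to the second through the value
  $\bx{A\oplus\Run}$, from the second to the third through $I$, and from the
  third to the first through $\lamd\Run$. The three terms therefore form a
  divergence witness. So $\bx{A\oplus\Run}\,I$ diverges, and with it $X'\,I$.
\end{proof}

\subsection{Failure of applicative reasoning}

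Lemmas~\ref{l:pointwise} and~\ref{l:fix}, together with Lemma~\ref{l:basic}(3),
give our main result.

\begin{thm}
  \label{t:main}
  The closed abstractions $F$ and $F'$ satisfy $F\,N\equiv F'\,N$ for every
  closed term~$N$, whereas $Y\,F\,I\asymp I$ and $Y\,F'\,I\asymp I\oplus\Omega$.
\end{thm}

\begin{cor}
  \label{c:bisim}
  Applicative bisimilarity is not included in contextual equivalence. Neither
  applicative bisimilarity nor refinement similarity is preserved by the context
  $Y\,[\cdot]$.
\end{cor}

\begin{proof}
  Add the pairs $(F,F')$ and $(F',F)$ to the restriction of $\equiv$ to closed
  terms. By Corollary~\ref{c:sound} and Lemma~\ref{l:pointwise}, the result is a
  symmetric applicative simulation. So $F'\sim F$, and hence $F'\lesssim F$. The
  context $Y\,[\cdot]\,I$ distinguishes the two terms. Moreover, by (D1) and
  (D2), if $M\lesssim N$ and $M\,I$ diverges, then $N\,I$ diverges. Thus
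  $Y\,F'\lesssim Y\,F$ fails, and so does $Y\,F'\sim Y\,F$.
\end{proof}

\begin{cor}
  \label{c:context}
  The context lemma fails. The terms $B$ and $B'$ are not contextually
  equivalent, although $B[N/x]$ and $B'[N/x]$ are contextually equivalent for
  every closed $N$.
\end{cor}

\begin{proof}
  The instances are equivalent by Lemma~\ref{l:pointwise} and
  Corollary~\ref{c:sound}. The context $Y\,(\lambda x.[\cdot])\,I$ distinguishes
  $B$ from $B'$.
\end{proof}

This refutes every form of the context lemma that first closes the terms by a
substitution, whether it then uses applicative contexts~\cite{Milner}, evaluation
contexts~\cite{MasonTalcott}, or arbitrary ones.

One might hope to keep applicative reasoning by moving to a slightly coarser
equivalence. The next corollary shows what this would cost. Call a congruence
$\approx$ \emph{extensional} if two values $V$ and $W$ are related whenever
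$V\,N\approx W\,N$ for all closed $N$.

\begin{cor}
  \label{c:collapse}
  Let $\approx$ be a congruence that contains applicative bisimilarity, or an
  extensional congruence that contains Kleene equivalence. Then $\approx$ relates
  any two closed terms that have the same values. In particular,
  $M\amb N\approx M\oplus N$ for all closed $M$ and $N$.
\end{cor}

\begin{proof}
  Since $\asymp$ is included in $\sim$ by Corollary~\ref{c:sound}, in both cases
  $\approx$ contains $\asymp$, and hence~$\equiv$. Also $F\approx F'$: in the
  first case because $F\sim F'$, and in the second by Theorem~\ref{t:main}.
  Therefore $I\approx Y\,F\,I\approx Y\,F'\,I\approx I\oplus\Omega$. For any
  closed $M$ we obtain
  \[
    M\asymp I\,M\approx(I\oplus\Omega)\,M\asymp M\oplus\Omega.
  \]
  If $\val(M)=\val(N)$, then $M\oplus\Omega\asymp N\oplus\Omega$, and so
  $M\approx N$. The last claim follows from Lemma~\ref{l:basic}(4).
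\end{proof}

\begin{rem}
  Every occurrence of $\amb$ in $F$ and $F'$ has an abstraction as its left
  operand. Terms with this property are closed under substitution and reduction,
  and the relation used in Corollary~\ref{c:bisim} restricts to them. So
  Corollaries~\ref{c:bisim} and~\ref{c:context} also hold in the sublanguage
  where \textamb{} only races a computation against a default value.
\end{rem}

\section{Conclusion}
\label{s:conclusion}

In the call-by-name $\lambda$-calculus with \textamb{} and nothing else, the
behavior of a function on closed arguments does not determine its behavior in a
program. Applicative bisimilarity is unsound and is not a congruence, refinement
similarity is not a precongruence, and the context lemma fails. The phenomenon
discovered by Levy thus needs neither data types nor sequencing. Any congruence
that respects evaluation and restores extensionality loses the difference between
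ambiguous and erratic choice.

Lemma~\ref{l:related} shows what is missing from the applicative tests. Passing
related arguments to the two sides is sound, and the arguments $X$ and $X'$ that
separate our functions are related in just this way: one is obtained from the
other by replacing $F$ with $F'$. The other known remedy is to test with fresh
variables~\cite{LassenNF}. We leave open whether either approach can be refined
into a complete characterization of contextual equivalence for this calculus that
does not quantify over all contexts.

\begin{thebibliography}{99}

\bibitem{AbramskyOng}
S.~Abramsky and C.-H.~L. Ong.
\newblock Full abstraction in the lazy lambda calculus.
\newblock {\em Information and Computation}, 105(2):159--267, 1993.

\bibitem{Barendregt}
H.~P. Barendregt.
\newblock {\em The Lambda Calculus: Its Syntax and Semantics}.
\newblock North-Holland, revised edition, 1984.

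\bibitem{CHS}
A.~Carayol, D.~Hirschkoff, and D.~Sangiorgi.
\newblock On the representation of McCarthy's amb in the $\pi$-calculus.
\newblock {\em Theoretical Computer Science}, 330(3):439--473, 2005.

\bibitem{Howe}
D.~J. Howe.
\newblock Proving congruence of bisimulation in functional programming
  languages.
\newblock {\em Information and Computation}, 124(2):103--112, 1996.

\bibitem{LassenPhD}
S.~B. Lassen.
\newblock {\em Relational Reasoning about Functions and Nondeterminism}.
\newblock PhD thesis, University of Aarhus, 1998.

\bibitem{LassenNF}
S.~B. Lassen.
\newblock Normal form simulation for McCarthy's amb.
\newblock In {\em MFPS XXI}, volume 155 of {\em ENTCS}, pages 445--465, 2006.

\bibitem{LLP}
S.~B. Lassen, P.~B. Levy, and P.~Panangaden.
\newblock Divergence-least semantics of amb is Hoare.
\newblock Note, 2005.

\bibitem{LassenMoran}
S.~B. Lassen and A.~K. Moran.
\newblock Unique fixed point induction for McCarthy's amb.
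\newblock In {\em MFCS'99}, volume 1672 of {\em LNCS}. Springer, 1999.

\bibitem{LassenPitcher}
S.~B. Lassen and C.~S. Pitcher.
\newblock Similarity and bisimilarity for countable non-determinism and
  higher-order functions.
\newblock In {\em HOOTS II}, volume~10 of {\em ENTCS}, 1998.

\bibitem{Levy}
P.~B. Levy.
\newblock Amb breaks well-pointedness, ground amb doesn't.
\newblock In {\em MFPS XXIII}, volume 173 of {\em ENTCS}, pages 221--239, 2007.

\bibitem{MasonTalcott}
I.~A. Mason and C.~L. Talcott.
\newblock Equivalence in functional languages with effects.
\newblock {\em Journal of Functional Programming}, 1(3):287--327, 1991.

\bibitem{McCarthy}
J.~McCarthy.
\newblock A basis for a mathematical theory of computation.
\newblock In {\em Computer Programming and Formal Systems}, pages 33--70.
  North-Holland, 1963.

\bibitem{Milner}
R.~Milner.
\newblock Fully abstract models of typed $\lambda$-calculi.
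\newblock {\em Theoretical Computer Science}, 4(1):1--22, 1977.

\bibitem{MoranPhD}
A.~K. Moran.
\newblock {\em Call-by-name, Call-by-need, and McCarthy's Amb}.
\newblock PhD thesis, Chalmers University of Technology, 1998.

\bibitem{SabelSS}
D.~Sabel and M.~Schmidt-Schau\ss.
\newblock A call-by-need lambda calculus with locally bottom-avoiding choice:
  context lemma and correctness of transformations.
\newblock {\em Mathematical Structures in Computer Science}, 18(3):501--553,
  2008.

\bibitem{Sangiorgi}
D.~Sangiorgi.
\newblock The lazy lambda calculus in a concurrency scenario.
\newblock {\em Information and Computation}, 111(1):120--153, 1994.

\bibitem{SKS}
D.~Sangiorgi, N.~Kobayashi, and E.~Sumii.
\newblock Logical bisimulations and functional languages.
\newblock In {\em FSEN 2007}, volume 4767 of {\em LNCS}. Springer, 2007.

\end{thebibliography}

\end{document}
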